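\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\date{}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\I}{{\rm I}}
\newcommand{\HS}{\mathcal{HS}}
\newcommand{\Ent}{{\rm Ent}_{\gamma}\,}
\newcommand{\Fish}{{\rm I}_{\gamma}\,}
\newcommand{\Tr}{\operatorname{Tr}}

\begin{document}

\centerline{\bf A short proof of Sobolev regularity}

\centerline{\bf for the Monge--Amp\`ere equation in the Wiener space}

\vskip .2in
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\centerline{\bf Abstract}

\vskip .1cm

{\small
Let $\gamma$ be the standard Gaussian measure on $\R^\infty$ and let $g$ be a probability
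density with finite Fisher information. Bogachev and Kolesnikov proved that the optimal
transportation $\I+\nabla\varphi$ of $g\cdot\gamma$ to $\gamma$ is Sobolev regular and that
$g={\det}_2(\I+D^2\varphi)\exp\bigl(\mathcal{L}\varphi-\frac12|\nabla\varphi|^2\bigr)$.
We give a short proof under the same assumption. Averaging the finite-dimensional equation
by the Ornstein--Uhlenbeck semigroup produces smooth approximate solutions together with
a bound on their Hessians. A midpoint convexity argument then shows that each term of
the equation converges in~$L^1$. The equation is never differentiated.
}

\section{Introduction}

Let $\gamma$ be the standard Gaussian product measure on $\R^\infty$ and let $H=l^2$ be its
Cameron--Martin space, with norm $|\,\cdot\,|$ and standard basis $\{e_i\}$. The entropy and
the Fisher information of a probability density $g$ with respect to $\gamma$ are
$$
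\Ent g=\int g\log g\ d\gamma,\qquad \Fish g=\int\frac{|\nabla g|^2}{g}\ d\gamma .
$$
Feyel and \"Ust\"unel \cite[Theorem 4.1]{FU} showed that if $\Ent g<\infty$, then the cost
$$
\int |T(x)-x|^2\ g(x)\,\gamma(dx)
$$
has a finite minimum over the mappings $T$ taking $g\cdot\gamma$ to $\gamma$, and that the
minimizer is unique $g\cdot\gamma$-a.e. This optimal transportation is written as
$T=\I+\nabla\varphi$. Only the vector field $\nabla\varphi=T-\I$ enters our statements;
its relation to the scalar potential is recalled in Remark~\ref{r3.4}.

In finite dimensions the Jacobian of $T$ is related to $g$ by the Monge--Amp\`ere equation.
Its infinite-dimensional form involves the Ornstein--Uhlenbeck operator
$\mathcal{L}=\Delta-\langle x,\nabla\rangle$ and the Fredholm--Carleman determinant ${\det}_2$.
The latter equals $\det(\I+A)e^{-\Tr A}$ for operators $A$ of finite rank and extends
continuously to the space $\HS$ of Hilbert--Schmidt operators (see \cite[Chapter 9]{Simon}).
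The equation was studied for log-concave densities in \cite{FU}, \cite{FU2}, and with the
absolutely continuous parts of the second derivatives in \cite{BK05}. Our purpose is to give
a simple proof of the following result of Bogachev and Kolesnikov \cite[Theorem 1.1]{BK}.

\begin{theorem}\label{t1.1}
Let $g$ be a probability density with $\sqrt g\in W^{2,1}(\gamma)$. Then $D^2\varphi$ exists
$g\cdot\gamma$-a.e. as a Hilbert--Schmidt operator, $\mathcal{L}\varphi$ exists as an element
of $L^1(g\cdot\gamma)$,
\begin{equation}\label{e1.1}
\int\|D^2\varphi\|_{\HS}^2\ g\,d\gamma\le \Fish g,
\end{equation}
and $g\cdot\gamma$-a.e. one has
\begin{equation}\label{e1.2}
g={\det}_2(\I+D^2\varphi)\exp\Bigl(\mathcal{L}\varphi-\frac12|\nabla\varphi|^2\Bigr).
\end{equation}
\end{theorem}

Here $D^2\varphi$ and $\mathcal{L}\varphi$ have the same meaning as in \cite{BK}; see
Definition~\ref{d3.1}. The density $g$ may be unbounded and may vanish on a set of positive
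measure. The third order estimates, obtained in \cite{BK} under further assumptions, are not
discussed here.

The proof in \cite{BK} works with the optimal potentials $\varphi_n$ of the finite-dimensional
projections of $g\cdot\gamma$ and has three main parts. The first is Kolesnikov's a priori
estimate \cite{Kol}, which gives (\ref{e1.1}) in $\R^d$. The second is an entropy inequality
for two nonsmooth optimal mappings; combined with weak compactness and Ces\`aro means, it
gives almost everywhere convergence of $D^2\varphi_n$. The third is an integral estimate for
$(\mathcal{L}\varphi_n)^2/(1+|\nabla\varphi_n|^2)$, which gives uniform integrability of
$\mathcal{L}\varphi_n$. Fang and Nolot \cite{FN} extended the a priori estimates and the
equation to certain non-Gaussian targets. \"Ust\"unel \cite{U} proposed a variational approach,
in which the Hessian bound is derived from an Euler--Lagrange equation by a computation with
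third derivatives of smooth potentials; see also~\cite{CD}.

We need none of these estimates. Let $J_\psi$ be the right-hand side of (\ref{e1.2}) for a
smooth function $\psi$ of finitely many variables, and let $\mathcal{E}(\psi)$ be the entropy
of $g\cdot\gamma$ relative to $J_\psi\cdot\gamma$. The proof consists of two observations.

(i) Smooth a projection of $g$ by the Ornstein--Uhlenbeck semigroup $P_t$, take the optimal
potential of the resulting density, and apply $P_t$ to this potential. By the inequalities
of Jensen and Bessel, the function $\psi$ so obtained satisfies
$$
\mathcal{E}(\psi)+\frac{1-e^{-2t}}{2}\int\|D^2\psi\|_{\HS}^2\ g\,d\gamma
\le \Ent g-\Ent P_tg_n,
$$
where $g_n$ is the projection. For large $n$ the right-hand side is at most about $t\,\Fish g$.
So this one inequality makes $\mathcal{E}(\psi)$ small and bounds the Hessian.

(ii) The functional $\mathcal{E}$ is convex and nonnegative. Evaluating it at midpoints shows
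that the gradients, the Hessians and the logarithms of the determinants of our approximations
form Cauchy sequences. Convergence of the remaining term $\mathcal{L}\psi$ in
$L^1(g\cdot\gamma)$ is then read off from the definition of~$J_\psi$.

Besides the theorem of Feyel and \"Ust\"unel that defines $T$, we use the theorems of Brenier
and McCann in $\R^d$, the Gaussian log-Sobolev inequality and Pinsker's inequality. They are
stated below where needed.

Several ingredients have earlier sources. The twice smoothed potentials in (i) appear in
\cite[Section 4]{U} as an approximation device, along with the bound for their gradients.
Our use of Bessel's inequality is a form of the reverse Poincar\'e inequality for $P_t$
(see \cite{BGL}). Convexity of $\mathcal{E}$ is the computation behind McCann's displacement
convexity \cite{McCann}, and the same functional is minimized in numerical constructions of
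transport maps (see \cite{BMZ}). The idea that relative entropy controls differences of
gradients and Hessians is taken from \cite{Kol}, \cite{BK}, \cite{FN}. What seems to be new
is the pointwise inequality (\ref{e2.4}) and the use of (\ref{e2.11}) in place of uniform
integrability.

Section 2 contains these two inequalities. Theorem~\ref{t1.1} is proved in Section~3.

\section{Finite-dimensional estimates}

In this section $\gamma$ is the standard Gaussian measure on $\R^d$ and $Z$ is a random vector
with distribution $\gamma$. For $t>0$ we write
$$
c=e^{-t},\qquad s=\sqrt{1-c^2},\qquad P_tF(x)=\E\, F(cx+sZ).
$$
The operator $P_t$ is symmetric with respect to $\gamma$. Let $W_2^2(\mu,\nu)$ be the infimum
of $\E|X-X'|^2$ over the couplings $(X,X')$ of $\mu$ and $\nu$. A measure $g\cdot\gamma$ with
finite entropy has finite second moments, since $gx_i^2/4\le g\log g+e^{x_i^2/4}$.

\begin{definition}
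A function $\psi\in C^\infty(\R^d)$ is called admissible if $\I+D^2\psi\ge\varepsilon\I$ for
some constant $\varepsilon>0$. For such a function we set
\begin{equation}\label{e2.1}
\begin{split}
J_\psi&=\det(\I+D^2\psi)\exp\Bigl(-\langle x,\nabla\psi\rangle-\frac12|\nabla\psi|^2\Bigr)\\
&={\det}_2(\I+D^2\psi)\exp\Bigl(\mathcal{L}\psi-\frac12|\nabla\psi|^2\Bigr).
\end{split}
\end{equation}
\end{definition}

If $\psi$ is admissible, then $\I+\nabla\psi$ is the gradient of a smooth uniformly convex
function, hence a diffeomorphism of $\R^d$. By the elementary change of variables formula it
takes $J_\psi\cdot\gamma$ to $\gamma$. In particular, $J_\psi$ is a probability density.

We shall use the following results of Brenier \cite{Brenier} and McCann \cite{McCann}
(see also \cite[Theorems 2.12 and 4.8]{Vill}). Let $f>0$ be a probability density such that
$f\cdot\gamma$ has finite second moments. Then there is a convex function $\Phi$ on $\R^d$
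such that $\nabla\Phi=\I+w$ takes $f\cdot\gamma$ to $\gamma$, one has
$\int|w|^2f\,d\gamma=W_2^2(f\cdot\gamma,\gamma)$, and
\begin{equation}\label{e2.2}
\log f(y)=\log\det D_a^2\Phi(y)-\langle y,w(y)\rangle-\frac12|w(y)|^2\quad\hbox{a.e.}
\end{equation}
As for any convex function, the distributional Hessian $D^2\Phi$ is a locally finite measure
with values in nonnegative symmetric matrices, and $D_a^2\Phi$ is the density of its absolutely
continuous part. No other regularity of $\Phi$ is needed.

\begin{proposition}\label{p2.2}
Let $g$ be a probability density on $\R^d$ with $\Ent g<\infty$ and let $t>0$. There is an
admissible function $\psi$ such that
\begin{equation}\label{e2.3}
\int|\nabla\psi|^2\ g\,d\gamma\le W_2^2(g\cdot\gamma,\gamma),
\end{equation}
\begin{equation}\label{e2.4}
\log J_\psi\ge P_t(\log P_tg)+\frac{s^2}{2}\|D^2\psi\|_{\HS}^2\quad\hbox{$g\cdot\gamma$-a.e.}
\end{equation}
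The function $P_t(\log P_tg)$ is $g\cdot\gamma$-integrable, with integral $\Ent P_tg$.
\end{proposition}

\begin{proof}
Let $f=P_tg$. Then $f>0$ and $\Ent f\le\Ent g$ by Jensen's inequality. Hence
$\int P_t|\log f|\ g\,d\gamma=\int|\log f|\,f\,d\gamma<\infty$, and the last assertion
follows from the symmetry of $P_t$. Let $\Phi$ and $w$ correspond to $f$ as above.
If $(X,X')$ is a coupling of $g\cdot\gamma$ and $\gamma$ independent of $Z$, then
$(cX+sZ,cX'+sZ)$ is a coupling of $f\cdot\gamma$ and $\gamma$. Therefore,
\begin{equation}\label{e2.5}
\int P_t(|w|^2)\ g\,d\gamma=\int|w|^2f\,d\gamma=W_2^2(f\cdot\gamma,\gamma)
\le W_2^2(g\cdot\gamma,\gamma).
\end{equation}
Thus the set $\Omega=\{P_t(|w|^2+|\log f|)<\infty\}$ has full $g\cdot\gamma$-measure.

Put $v=P_tw$. For a fixed point $x_0\in\Omega$ and all $h\in\R^d$ we have
$$
v(x_0+sh/c)=\E\bigl[w(cx_0+sZ)\,e^{\langle h,Z\rangle-|h|^2/2}\bigr].
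$$
Since $w(cx_0+sZ)$ is square integrable, this expectation converges absolutely and can be
differentiated in $h$ any number of times. So $v$ is smooth on all of $\R^d$. Let
$B=c^{-1}Dv$. For every $x$, writing $Y=cx+sZ$, we obtain
\begin{equation}\label{e2.6}
\E\,w(Y)=v(x),\qquad \E\,[w(Y)\otimes Z]=sB(x),
\end{equation}
where both expectations converge absolutely. Let $p$ be the Lebesgue density of $Y$ and let
$\chi\in C_0^\infty(\R^d)$ be nonnegative and equal to $1$ near the origin. By (\ref{e2.6})
and dominated convergence,
$$
\I+B(x)=-\int\nabla\Phi\otimes\nabla p\ dy=\lim_{R\to\infty}\int\chi(y/R)\,p(y)\ D^2\Phi(dy).
$$
The singular part of $D^2\Phi$ is nonnegative and $D^2_a\Phi>0$ a.e. by (\ref{e2.2}).
Hence $B(x)$ is symmetric and
\begin{equation}\label{e2.7}
\I+B(x)\ge\E\,D_a^2\Phi(Y)>0.
\end{equation}
By symmetry of $B$ there is a smooth function $\psi$ with $\nabla\psi=cv$ and $D^2\psi=c^2B$.
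It is admissible, because $\I+c^2B\ge s^2\I$. Estimate (\ref{e2.3}) follows from (\ref{e2.5}),
since $|v|^2\le P_t(|w|^2)$.

Now let $x\in\Omega$. We put $y=Y$ in (\ref{e2.2}) and take expectations. The term with the
determinant is integrable because all the other terms are. Suppressing the argument $x$, we have
\begin{align*}
\E\log\det D_a^2\Phi(Y)&\le\log\det(\I+B),\\
\E\langle Y,w(Y)\rangle&=\langle x,cv\rangle+s^2\Tr B,\\
\E|w(Y)|^2&\ge|v|^2+s^2\|B\|_{\HS}^2 .
\end{align*}
The first line is Jensen's inequality for the concave function $\log\det$, combined with
(\ref{e2.7}). The second follows from (\ref{e2.6}). The third is Bessel's inequality for the
orthonormal system $1,Z_1,\ldots,Z_d$, the coefficients being given by (\ref{e2.6}). Thus
$$
P_t\log f\le\log\det(\I+B)-s^2\Tr B-\langle x,\nabla\psi\rangle-\frac12|v|^2
-\frac{s^2}{2}\|B\|_{\HS}^2 .
$$
For each eigenvalue $\lambda>-1$ of $B$, concavity of the logarithm gives
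$$
\log(1+\lambda)-s^2\lambda\le c^2\log(1+\lambda)\le\log(1+c^2\lambda).
$$
Hence $\log\det(\I+B)-s^2\Tr B\le\log\det(\I+D^2\psi)$. Since $|v|\ge|\nabla\psi|$ and
$\|B\|_{\HS}\ge\|D^2\psi\|_{\HS}$, we arrive at (\ref{e2.4}).
\end{proof}

We turn to the concavity of $\log J_\psi$ in $\psi$. For symmetric matrices $A,B>-\I$ let
$$
S(A,B)=2\log\det\Bigl(\I+\frac{A+B}{2}\Bigr)-\log\det(\I+A)-\log\det(\I+B).
$$
This is twice the S-divergence of $\I+A$ and $\I+B$ studied in \cite{Sra}. If $\psi$ and
$\eta$ are admissible, then so is $(\psi+\eta)/2$, and the first line of (\ref{e2.1}) gives
\begin{equation}\label{e2.9}
2\log J_{(\psi+\eta)/2}-\log J_\psi-\log J_\eta
=\frac14|\nabla\psi-\nabla\eta|^2+S(D^2\psi,D^2\eta).
\end{equation}
The first estimate of the next lemma is a pointwise analogue of \cite[Theorem 2.6]{FN}.
The second shows that $S$ also controls $\log{\det}_2$, however close to zero the
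eigenvalues of $\I+A$ and $\I+B$ may be.

\begin{lemma}\label{l2.3}
Let $A,B>-\I$ be symmetric matrices and let $S=S(A,B)$. Then $S\ge0$ and
\begin{equation}\label{e2.10}
\|A-B\|_{\HS}\le\bigl(2+\|A+B\|_{\HS}\bigr)\sqrt S,
\end{equation}
\begin{equation}\label{e2.11}
\bigl|\log{\det}_2(\I+A)-\log{\det}_2(\I+B)\bigr|\le S+\|A+B\|_{\HS}\sqrt S .
\end{equation}
\end{lemma}

\begin{proof}
Let $M=\I+(A+B)/2$ and $K=\frac12M^{-1/2}(A-B)M^{-1/2}$. Then
$$
\I+A=M^{1/2}(\I+K)M^{1/2},\qquad \I+B=M^{1/2}(\I-K)M^{1/2}.
$$
So the eigenvalues $k_i$ of $K$ lie in $(-1,1)$ and
$$
S=-\sum_i\log(1-k_i^2)\ge\|K\|_{\HS}^2 .
$$
This yields (\ref{e2.10}), because $A-B=2M^{1/2}KM^{1/2}$ and the operator norm of $2M$ is at
most $2+\|A+B\|_{\HS}$. Next, $\Tr(A-B)=2\Tr(MK)=2\Tr K+\Tr[(A+B)K]$, whence
$$
\log\frac{{\det}_2(\I+A)}{{\det}_2(\I+B)}
=\sum_i\Bigl(\log\frac{1+k_i}{1-k_i}-2k_i\Bigr)-\Tr[(A+B)K].
$$
The trace is at most $\|A+B\|_{\HS}\sqrt S$ in absolute value. The sum is at most $S$ in
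absolute value, since for $|k|<1$
$$
\Bigl|\log\frac{1+k}{1-k}-2k\Bigr|=\sum_{j\ge1}\frac{2|k|^{2j+1}}{2j+1}
\le\sum_{j\ge1}\frac{k^{2j}}{j}=-\log(1-k^2).
$$
This proves (\ref{e2.11}).
\end{proof}

\section{Infinite dimensional case}

Now $\gamma$ is again the measure on $\R^\infty$, and $P_t$ is defined by the same formula as
before. A test function is a smooth function of finitely many variables that is bounded along
with its derivatives. The class $W^{2,1}(\gamma)$ is the completion of the space of test
functions in the norm $\|F\|_{L^2(\gamma)}+\|\nabla F\|_{L^2(\gamma,H)}$. The log-Sobolev
inequality of Gross \cite{Gross} states that if $\sqrt G\in W^{2,1}(\gamma)$, then
\begin{equation}\label{e3.1}
\int G\log G\ d\gamma-\Bigl(\int G\,d\gamma\Bigr)\log\int G\,d\gamma
\le 2\int|\nabla\sqrt G|^2\,d\gamma .
\end{equation}

Let $g$ be as in Theorem~\ref{t1.1} and let $\mu=g\cdot\gamma$. We have
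$\nabla g=2\sqrt g\,\nabla\sqrt g$ and $\Fish g=4\int|\nabla\sqrt g|^2d\gamma$. Hence
$\Ent g<\infty$, and the functions $x_i$ and $|\nabla g/g|$ belong to $L^2(\mu)$.
Gaussian integration by parts gives
\begin{equation}\label{e3.2}
\int F_{x_i}\,d\mu=\int F\Bigl(x_i-\frac{g_{x_i}}{g}\Bigr)\,d\mu
\end{equation}
for $F\in C_0^\infty(\R^n)$ and $i\le n$. Multiplying by $\chi(x/R)$ and letting $R\to\infty$,
we extend (\ref{e3.2}) to all $F\in C^\infty(\R^n)$ with $F\in L^2(\mu)$ and
$F_{x_i}\in L^1(\mu)$.

The following definitions are those of \cite[Section 4]{BK}. We write
$\varphi_{x_j}=\langle\nabla\varphi,e_j\rangle$.

\begin{definition}\label{d3.1}
The entries $\varphi_{x_ix_j}$ of $D^2\varphi$ and the function $\mathcal{L}\varphi$ are the
elements of $L^1(\mu)$, if they exist, such that for all test functions $\xi$
\begin{equation}\label{e3.3}
\int\varphi_{x_ix_j}\,\xi\ d\mu
=-\int\varphi_{x_j}\Bigl(\xi_{x_i}+\xi\,\frac{g_{x_i}}{g}-x_i\xi\Bigr)\,d\mu,
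\end{equation}
\begin{equation}\label{e3.4}
\int\mathcal{L}\varphi\ \xi\ d\mu
=-\int\Bigl\langle\nabla\varphi,\nabla\xi+\xi\,\frac{\nabla g}{g}\Bigr\rangle\,d\mu .
\end{equation}
\end{definition}

An admissible function on $\R^n$ will be regarded as a function on $\R^\infty$. Adding
variables on which $\psi$ does not depend affects neither admissibility nor $J_\psi$. Hence
$\I+\nabla\psi$ still takes $J_\psi\cdot\gamma$ to $\gamma$, and (\ref{e2.9}) applies to any
two admissible functions. Set
$$
\mathcal{E}(\psi)=\int\log\frac{g}{J_\psi}\ d\mu .
$$
This is the relative entropy of two probability measures, so it is well defined and lies in
$[0,+\infty]$.

\begin{proposition}\label{p3.2}
There are admissible functions $\psi_k$ such that $\mathcal{E}(\psi_k)$ is finite and tends
to zero, and
\begin{equation}\label{e3.5}
\int|\nabla\psi_k|^2\,d\mu\le\int|\nabla\varphi|^2\,d\mu,\qquad
\int\|D^2\psi_k\|_{\HS}^2\,d\mu\le\Fish g+\frac1k .
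\end{equation}
\end{proposition}

\begin{proof}
Let $t=1/k$. For $\gamma$-a.e. $x$ the function $z\mapsto\sqrt g(cx+sz)$ belongs to
$W^{2,1}(\gamma)$ and has gradient $s(\nabla\sqrt g)(cx+sz)$. This follows by approximating
$\sqrt g$ by test functions, since $(x,z)\mapsto cx+sz$ takes $\gamma\otimes\gamma$ to $\gamma$.
Applying (\ref{e3.1}) in $z$ and integrating in $x$, we get the well-known bound
$$
\Ent g-\Ent P_tg\le\frac{s^2}{2}\,\Fish g .
$$
Let $g_n$ be the conditional expectation of $g$ given $x_1,\ldots,x_n$ under $\gamma$. It is
the density of the projection of $\mu$ to $\R^n$. As $n\to\infty$, we have $g_n\to g$ and
hence $P_tg_n\to P_tg$ in $L^1(\gamma)$. By Fatou's lemma
$\liminf_n\Ent P_tg_n\ge\Ent P_tg$, so we can fix $n$ with
$$
\Ent g-\Ent P_tg_n\le\frac{s^2}{2}\Bigl(\Fish g+\frac1k\Bigr).
$$
Let $\psi_k$ be the function given by Proposition~\ref{p2.2} for $g_n$ and $t$. Subtracting
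both sides of (\ref{e2.4}) from $\log g$ and integrating with respect to $\mu$, we obtain
$$
\mathcal{E}(\psi_k)+\frac{s^2}{2}\int\|D^2\psi_k\|_{\HS}^2\,d\mu
\le\Ent g-\Ent P_tg_n\le\frac{s^2}{2}\Bigl(\Fish g+\frac1k\Bigr).
$$
Both terms on the left are nonnegative and $s^2\le2/k$. This gives $\mathcal{E}(\psi_k)\to0$
and the second bound in (\ref{e3.5}). The first bound follows from (\ref{e2.3}), because under
$\mu$ the projections of $x$ and $T(x)$ to $\R^n$ form a coupling of $g_n\cdot\gamma$ and the
Gaussian measure with cost at most $\int|\nabla\varphi|^2d\mu$.
\end{proof}

\begin{proposition}\label{p3.3}
For these functions $\psi_k$, the sequence $\{\nabla\psi_k\}$ converges in $L^2(\mu,H)$, the
sequence $\{D^2\psi_k\}$ converges in $L^1(\mu,\HS)$, and the sequence
$\{\mathcal{L}\psi_k\}$ converges in $L^1(\mu)$. In addition, $J_{\psi_k}\to g$ in
$L^1(\gamma)$.
\end{proposition}

\begin{proof}
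Let $S_{kl}=S(D^2\psi_k,D^2\psi_l)$. Integrating (\ref{e2.9}) we find that
\begin{align*}
\int\Bigl(\frac14|\nabla\psi_k-\nabla\psi_l|^2+S_{kl}\Bigr)\,d\mu
&=\mathcal{E}(\psi_k)+\mathcal{E}(\psi_l)-2\mathcal{E}\Bigl(\frac{\psi_k+\psi_l}{2}\Bigr)\\
&\le\mathcal{E}(\psi_k)+\mathcal{E}(\psi_l).
\end{align*}
So $\{\nabla\psi_k\}$ is a Cauchy sequence in $L^2(\mu,H)$, and $\sqrt{S_{kl}}\to0$ in
$L^2(\mu)$ as $k,l\to\infty$. The functions $\|D^2\psi_k+D^2\psi_l\|_{\HS}$ are bounded in
$L^2(\mu)$ by (\ref{e3.5}). Hence Lemma~\ref{l2.3} and the Cauchy--Schwarz inequality show that
$$
\|D^2\psi_k-D^2\psi_l\|_{\HS}\to0,\qquad
\log{\det}_2(\I+D^2\psi_k)-\log{\det}_2(\I+D^2\psi_l)\to0
$$
in $L^1(\mu)$.

Pinsker's inequality states that $\|J_\psi-g\|_{L^1(\gamma)}\le\sqrt{2\mathcal{E}(\psi)}$.
Therefore $J_{\psi_k}\to g$ in $L^1(\gamma)$. Since $g\log^+(J_\psi/g)\le(J_\psi-g)^+$, we also
have, as in \cite{Barron},
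$$
\int\Bigl|\log\frac{g}{J_{\psi_k}}\Bigr|\,d\mu
\le\mathcal{E}(\psi_k)+2\int(J_{\psi_k}-g)^+\,d\gamma\to0 .
$$
Finally, each $\mathcal{L}\psi_k$ belongs to $L^1(\mu)$ by (\ref{e3.5}), since $\psi_k$ depends
on finitely many variables and $x_i\in L^2(\mu)$. By (\ref{e2.1}),
$$
\mathcal{L}\psi_k=\log J_{\psi_k}+\frac12|\nabla\psi_k|^2-\log{\det}_2(\I+D^2\psi_k),
$$
and we have shown that each term on the right forms a Cauchy sequence in $L^1(\mu)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1.1}]
Let $u$, $A$ and $F$ be the limits of $\nabla\psi_k$, $D^2\psi_k$ and $\mathcal{L}\psi_k$ from
Proposition~\ref{p3.3}. Every test function $\xi$ is bounded and Lipschitz, so
$$
\int\xi\,d\gamma=\int\xi(x+\nabla\psi_k)\,J_{\psi_k}\,d\gamma\to\int\xi(x+u)\,d\mu .
$$
Thus $\I+u$ takes $\mu$ to $\gamma$. By (\ref{e3.5}) its cost does not exceed that of $T$.
Uniqueness of the optimal transportation gives $u=\nabla\varphi$.

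By (\ref{e3.5}) we may apply (\ref{e3.2}) to the functions $\xi\,\partial_{x_j}\psi_k$. This
gives (\ref{e3.3}) with $\psi_k$ in place of $\varphi$. Taking $j=i$ and summing, we get
(\ref{e3.4}) for $\psi_k$. Both identities pass to the limit, because $x_i$ and $|\nabla g/g|$
belong to $L^2(\mu)$. Hence $D^2\varphi=A$ and $\mathcal{L}\varphi=F\in L^1(\mu)$.

Choose a subsequence along which $\nabla\psi_k$, $D^2\psi_k$, $\mathcal{L}\psi_k$ and
$J_{\psi_k}$ converge $\mu$-a.e. Then (\ref{e1.1}) follows from (\ref{e3.5}) by Fatou's lemma,
and (\ref{e1.2}) follows from (\ref{e2.1}) by continuity of ${\det}_2$ in the Hilbert--Schmidt
norm.
\end{proof}

We close with two remarks on the scalar potential. They are not used in the proof.

\begin{remark}\label{r3.4}
In \cite{BK} the components of $u=T-\I$ are also identified with partial derivatives of
versions of $\varphi$. This can be seen from duality alone. The construction in
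\cite[Section 4]{FU} gives functions $\varphi$ and $\widetilde\varphi$ such that
$\varphi(x)+\widetilde\varphi(y)+\frac12|x-y|^2\ge0$, with equality and finite terms when
$y=T(x)$ and $x$ lies in a set $G$ of full $\mu$-measure. Therefore,
$$
\varphi(x+h)\ge\varphi(x)+\langle u(x),h\rangle-\frac12|h|^2
\quad\hbox{whenever $h\in H$ and $x,\,x+h\in G$.}
$$
Consider $\tau\mapsto\varphi(x+\tau e_i)+\tau^2/2$ on the set of $\tau$ with $x+\tau e_i\in G$.
At each point of this set it has a supporting line of slope
$\langle u(x+\tau e_i),e_i\rangle+\tau$. The supremum of these lines is a convex extension,
and its derivative equals that slope at all but countably many points of the set.
So a version of $\varphi$ has partial derivative $\langle u,e_i\rangle$ in $x_i$ almost
everywhere with respect to~$\mu$.
\end{remark}

\begin{remark}
Suppose also that $1/g\in L^r(\gamma)$ for some $r>1$, and let $p=2r/(1+r)$. The argument of
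the last remark in \cite{BK} applies to our approximations. By H\"older's inequality and
(\ref{e3.5}), the functions $|\nabla\psi_k|$ and $\|D^2\psi_k\|_{\HS}$ are bounded in
$L^p(\gamma)$. By the Poincar\'e inequality the functions $\psi_k-\int\psi_k\,d\gamma$ are
bounded in the second order Sobolev class $W^{p,2}(\gamma)$. Any weak limit point has gradient
$T-\I$, so $\varphi$ can be taken in $W^{p,2}(\gamma)$.
\end{remark}

\end{document}
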